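\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\Sp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\POm}{{\sf P}\Omega^+_8(3)}
\newcommand{\norm}[2]{{\mathbb N}_{#1}(#2)}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cartesian decompositions and chief factors]{Intransitive Cartesian
decompositions preserved by arbitrary finite transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baddeley, Praeger and Schneider proved that a finite permutation group with a
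transitive minimal normal subgroup has at most three orbits on an invariant
Cartesian decomposition, and at most two orbits on the coordinates of a wreath
product in product action. We remove the hypothesis of minimality. For every
finite group $G$ and normal subgroup $M$, we determine the largest number of
orbits of $G$ on a Cartesian decomposition of a $G$-set on which $M$ is
transitive. It is a sum of weights $0$, $1$, $2$ or $3$, one for each
$G$-chief factor of $M$. If there are $c$ such factors, then in a wreath
product the number of orbits is at most $3c-1$. When $M$ lies in the socle of
$G$ we obtain the sharp bound $2c$. In general the bound $2c$ is false, and the
coefficient $3$ is optimal: we construct groups with $3c-21$ orbits.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a wreath product $\sym\Delta\wr\sy\ell$ acts both on the set
$\Delta^\ell$ and on the $\ell$ coordinates. This paper is concerned with how
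many orbits the second action can have when the first is transitive. The
question belongs to the theory of Cartesian decompositions, which began with
Kov\'acs~\cite{kov} and is presented in the book~\cite{book}. That theory has
been developed chiefly for {\em innately transitive} groups, those with a
transitive minimal normal subgroup; see~\cite{recog,transcs}, and
also~\cite{ds} for transitive characteristically simple subgroups. Baddeley,
Praeger and Schneider~\cite{bps} showed that an innately transitive group has
at most two orbits on the coordinates.

We treat all finite transitive groups. For a normal subgroup $M$ of $G$, a
{\em $G$-chief series} of $M$ is an unrefinable chain
$1=M_0<\cdots<M_c=M$ of normal subgroups of $G$, and $c$ is the
{\em $G$-chief length} of $M$. In the following theorem one may always take
$M=G$, while the case $c=1$ is the main theorem of~\cite{bps}.

\begin{theorem}\label{thA}
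Let $\Delta$ be a finite set with at least two elements, let $\ell\geq2$, and
let $G\leq\sym\Delta\wr\sy\ell$. Let $M$ be a normal subgroup of $G$, of
$G$-chief length $c$, that is transitive on $\Delta^\ell$. Write $s$ for the
number of orbits of $G$ on the $\ell$ coordinates.
\begin{enumerate}
\item[(i)] We have $s\leq 3c-1$.
\item[(ii)] If $M$ lies in the socle of $G$, then $s\leq 2c$. The same bound
holds if none of $\Sp62$, $\POm$ and $\Sp{4d}2$ with $d\geq2$ is a composition
factor of $M$. In both cases it is attained for every $c$.
\item[(iii)] For every $c\geq8$ there is an example with $s=3c-21$.
\end{enumerate}
\end{theorem}

Thus the natural extension of the two-orbit theorem, namely $s\leq2c$, is true
inside the socle, but fails in general for every $c\geq22$. The largest
possible value of $s$ is $3c-O(1)$. We do not determine the bounded term.

For Cartesian decompositions whose partitions may have different sizes we
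obtain an exact answer for each individual pair $(G,M)$. The largest number of
orbits is the sum of the weights of the $G$-chief factors of $M$. An abelian
factor has weight $1$ or $0$ according as it is complemented or not. A
non-abelian factor has weight $1$, $2$ or $3$, depending only on the associated
almost simple group. This formula, which extends the three-orbit theorem
of~\cite{bps}, is the first assertion of Theorem~\ref{main}.
Theorem~\ref{thA} is contained in the remaining assertions.

The results of~\cite{bps} on a single minimal normal subgroup, and the
classification of strong multiple factorisations by Baddeley and
Praeger~\cite{bp}, are inputs to our proofs. Through them the upper bounds rely
on the classification of finite simple groups. The easy inequality in our
formula rests on a familiar observation, that supplements to different factors
of a chief series have multiplicative indices. It goes back to Gasch\"utz's
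prefrattini subgroups~\cite{gas}; see Weidner~\cite{weidner} for independence
of maximal subgroups in relation to chief series. Chief factors are counted in
a similar spirit, for other invariants, by Lucchini~\cite{luc} and
Li~\cite{li}.

In Section~\ref{sec2} we translate the problem into one about products of
$G$-sets. Section~\ref{sec3} contains the statement of Theorem~\ref{main} and
the reduction to chief factors. The facts we need about factorisations are
collected in Section~\ref{secfact}, and are applied to a single chief factor in
Section~\ref{secmin}. Section~\ref{secsoc} deals with normal subgroups in the
socle, and Section~\ref{secex} constructs the examples. The proof is assembled
in Section~\ref{secproof}.

All groups and sets are finite, and actions are written on the right. The
stabiliser of $\omega$ in $G$ is $G_\omega$. If $N$ is normal in $G$ and
$\Omega$ is a $G$-set, then $\Omega/N$ is the $G/N$-set of $N$-orbits. For a
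set $\pi$ of primes, a $\pi$-number is a positive integer with all its prime
divisors in $\pi$. Results from~\cite{bps} are numbered as in the arXiv
version.

\section{Cartesian decompositions and independent families}\label{sec2}

A {\em Cartesian decomposition} of $\Omega$ is a set $\E$ of partitions of
$\Omega$, each with at least two parts, such that whenever one part is chosen
from each partition, the chosen parts have exactly one common point. It is
{\em homogeneous} if all its partitions have the same number of parts. The
coordinates of $\Delta^\ell$ give a homogeneous decomposition with stabiliser
$\sym\Delta\wr\sy\ell$, and every homogeneous decomposition has this form.

Let $M$ be a normal subgroup of $G$, and let $(\Omega_i)_{i\in I}$ be a family
of $G$-sets, not necessarily faithful. For $J\subseteq I$ put
$\Omega_J=\prod_{j\in J}\Omega_j$, the empty product being a single point. We
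call the family {\em $M$-independent} if $|\Omega_i|\geq2$ for all $i$ and $M$
is transitive on $\Omega_I$. Define
$$
\kappa(G,M)=\max\{|I|\ :\ (\Omega_i)_{i\in I}\mbox{ is an $M$-independent
family of $G$-sets}\}.
$$
The maximum exists since $2^{|I|}\leq|M|$.

Suppose that $G$ acts on $\Omega$, with $M$ transitive, and preserves a
Cartesian decomposition $\E$ on which its orbits are $\Xi_1,\ldots,\Xi_s$. Let
$\Omega_i$ be the coarsest common refinement of the partitions in $\Xi_i$. Then
$\Omega_i$ is a $G$-invariant partition with $\prod_{\Gamma\in\Xi_i}|\Gamma|$
parts, and the natural map $\Omega\to\Omega_1\times\cdots\times\Omega_s$ is an
isomorphism of $G$-sets. So the $\Omega_i$ form an $M$-independent family.
Conversely, given such a family, the fibres of the projections
$\Omega_I\to\Omega_i$ form a Cartesian decomposition whose $|I|$ partitions are
all fixed by $G$. Hence {\em $\kappa(G,M)$ is the largest number of orbits of
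$G$ on an invariant Cartesian decomposition, over all actions of $G$ in which
$M$ is transitive}.

Subgroups $K_1,\ldots,K_r$ of a group $H$ will be called {\em independent} if
$$
|H:K_1\cap\cdots\cap K_r|=|H:K_1|\cdots|H:K_r|.
$$
Equivalently, $H$ is transitive on the product of their coset spaces. For
proper subgroups this is the condition defining a Cartesian system
in~\cite{recog}, and for $r=2$ it says that $H=K_1K_2$. Independence is
preserved on passing to subfamilies, to overgroups, and to images in a quotient
of $H$. We shall often use the fact that a group which is transitive on
$\Lambda$ is transitive on $\Lambda\times\Lambda'$ if and only if the
stabiliser of a point of $\Lambda$ is transitive on $\Lambda'$.

\section{Intransitive Cartesian decompositions and chief factors}\label{sec3}

Let $N$ be a minimal normal subgroup of a group $G$. We define its
{\em weight} $w(N)$ as follows. If $N$ is abelian, then $w(N)=1$ when $N$ has a
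complement in $G$, and $w(N)=0$ otherwise. If $N$ is non-abelian, let $T$ be a
simple direct factor of $N$, and let $A$ be the almost simple group of
automorphisms of $T$ induced by $\norm GT$. Then $w(N)$ is the largest $r$ for
which $T$ has independent, non-trivial, proper subgroups $B_1,\ldots,B_r$ such
that the $T$-conjugacy class of each $B_i$ is $A$-invariant. A Sylow subgroup
shows that $w(N)\geq1$ in this case. The weight of a chief factor $X/Y$ of $G$
is its weight as a minimal normal subgroup of $G/Y$.

We call the simple groups $\Sp62$, $\POm$ and $\Sp{4d}2$, $d\geq2$,
{\em exceptional}.

\begin{theorem}\label{main}
Let $M$ be a non-trivial normal subgroup of a finite group $G$, with $G$-chief
series $1=M_0<\cdots<M_c=M$. Then
\begin{equation}\label{formula}
\kappa(G,M)=\sum_{t=1}^c w(M_t/M_{t-1}).
\end{equation}
Suppose that $a$ of these factors are abelian and complemented, and that $b$
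are non-abelian. Let $G$ act on $\Omega$ with $M$ transitive, and let $s$ be
the number of its orbits on an invariant Cartesian decomposition $\E$ of
$\Omega$.
\begin{enumerate}
\item[(i)] We have $s\leq a+3b$, and this is best possible for all $a$ and $b$.
If $M$ has no exceptional composition factor, then $s\leq a+2b$.
\item[(ii)] If $\E$ is homogeneous, then $s\leq3c-1$.
\item[(iii)] If $\E$ is homogeneous and $M$ lies in the socle of $G$, then
$s\leq c+b\leq2c$. For every $c$ there is such an example with $s=2c$ and with
no exceptional composition factor.
\item[(iv)] For every $c\geq8$ there is an example in which $\E$ is homogeneous
and $s=3c-21$.
\end{enumerate}
In all the examples $G$ is faithful on $\Omega$.
\end{theorem}

The obstacle to an induction is that the set of orbits of a normal subgroup on
a product is not in general the product of its sets of orbits on the factors.
The next result avoids this by realising the quotient group as a section of a
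suitable stabiliser.

\begin{proposition}\label{add}
Let $N\leq M$ be normal subgroups of $G$.
\begin{enumerate}
\item[(a)] Let $(\Omega_i)_{i\in I}$ be an $M$-independent family of $G$-sets,
and let $J\subseteq I$ be maximal under inclusion such that $N$ is transitive
on $\Omega_J$. Then
$$|I|\leq|J|+\kappa(G/N,M/N).$$
\item[(b)] We have $\kappa(G,M)=\kappa(G,N)+\kappa(G/N,M/N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $H$ be the stabiliser in $G$ of a point of $\Omega_J$. As $N$ is
transitive on $\Omega_J$, we have $G=HN$ and $M=(H\cap M)N$. Thus the natural
isomorphism $H/(H\cap N)\to G/N$ carries $(H\cap M)/(H\cap N)$ onto $M/N$. By
means of this isomorphism, regard
$$
\Lambda_i=\Omega_i/(H\cap N),\qquad i\in I\setminus J,
$$
as $G/N$-sets. If $H\cap N$ were transitive on $\Omega_i$, then $N$ would be
transitive on $\Omega_{J\cup\{i\}}$, contrary to the choice of $J$. So
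$|\Lambda_i|\geq2$. Since $M$ is transitive on $\Omega_I$, the group $H\cap M$
is transitive on $\Omega_{I\setminus J}$, and hence on the product of the
$\Lambda_i$. Therefore $(\Lambda_i)_{i\in I\setminus J}$ is $M/N$-independent.

(b) In part~(a) we have $|J|\leq\kappa(G,N)$, which gives one inequality. For
the other, take an $N$-independent family $(\Omega_i)$ of $G$-sets and an
$M/N$-independent family $(\Lambda_j)$ of $G/N$-sets. The group $M$ is
transitive on $\prod\Lambda_j$. A point stabiliser in this action contains $N$,
and so is transitive on $\prod\Omega_i$. The two families together are
therefore $M$-independent.
\end{proof}

\section{Multiple factorisations of simple groups}\label{secfact}

Three or more independent proper subgroups of a simple group form a strong
multiple factorisation in the sense of~\cite{bp}. We use the classification of
these in the following form.

\begin{theorem}[{\cite[Table~V]{bp}; see also~\cite[Theorem~4.3]{bps}}]
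\label{smf}
Let $B_1,\ldots,B_r$, with $r\geq3$, be independent proper subgroups of a
non-abelian simple group $T$. Then $r=3$, the group $T$ is exceptional, and, up
to order, the isomorphism types of the $B_i$ are as in Table~$\ref{tab}$,
except that in row~$3$ one of the subgroups may be replaced by its derived
subgroup, which has index~$2$ in it. Each row of the table occurs.
\end{theorem}

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
 & T & B_i & |T:B_i| & |B_1\cap B_2\cap B_3|\\
\hline
1 & \Sp{4d}2 & \Sp{2d}4.2 & 2^{2d^2-1}\prod_{j=1}^d(4^{2j-1}-1)
  & 2\,|\Sp{2d-2}4|\\
  & d\geq2 & {\sf O}^-_{4d}(2) & 2^{2d-1}(2^{2d}-1) & \\
  & & {\sf O}^+_{4d}(2) & 2^{2d-1}(2^{2d}+1) & \\
\hline
2 & \POm & \Omega_7(3) & 2^3\cdot3^3\cdot5 & 144\\
  & & 3^6{:}{\sf PSL}_4(3) & 2^5\cdot5\cdot7 & \\
  & & {\sf P}\Omega_8^+(2) & 3^7\cdot13 & \\
\hline
3 & \Sp62 & {\sf G}_2(2) & 120 & 12\\
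  & & {\sf O}_6^-(2) & 28 & \\
  & & {\sf O}_6^+(2) & 36 & \\
\hline
\end{array}
$$
\caption{Independent triples in simple groups}\label{tab}
\end{table}

The last column is $|T|$ divided by the product of the three indices. In the
variants of row~3, one index is doubled and the intersection has order $6$. We
call a triple as in Theorem~\ref{smf} a {\em $\pi$-triple} if its three indices
are $\pi$-numbers. The next lemma provides a single prime that suits all
$\pi$-triples at once.

\begin{lemma}\label{prime}
Every finite, non-empty set $\pi$ of primes contains a prime $p$ with the
following property. For every $\pi$-triple $B_1,B_2,B_3$ in any simple group
$T$, the prime $p$ does not divide $|B_1\cap B_2\cap B_3|$, and it divides at
most two of the indices $|T:B_i|$.
\end{lemma}
\begin{proof}
We may assume that some $\pi$-triple exists. In no row of Table~\ref{tab} does
an odd prime divide all three indices. So it is enough to find an odd $p\in\pi$
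dividing the order of none of the intersections.

For $d\geq3$, Zsigmondy's theorem~\cite{zs} gives a prime $p_d$ modulo which
$2$ has order $4d$. Then $p_d>4d$ and $p_d$ divides $2^{2d}+1$. Hence if
$\Sp{4d}2$ has a $\pi$-triple then $p_d\in\pi$, and this can happen for only
finitely many $d$. Suppose that it happens for some $d\geq3$. Take the largest
such $d$ and put $p=p_d$. Then $p\geq13$, so $p$ does not divide $144$. Nor
does $p$ divide
$$
2\,|\Sp{2e-2}4|=2^{2(e-1)^2+1}\prod_{j=1}^{e-1}(2^{4j}-1)
$$
for any $e\leq d$. Thus $p$ is as required.

Otherwise every $\pi$-triple lies in $\Sp82$, $\POm$ or $\Sp62$. In each of
these cases $7$ divides one of the indices, so $7\in\pi$. The intersections
have order $120$, $144$, $12$ or $6$, and we take $p=7$.
\end{proof}

\section{The contribution of a minimal normal subgroup}\label{secmin}

Let $N=T_1\times\cdots\times T_k$ be a direct product of non-abelian simple
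groups, and let $\sigma_x:N\to T_x$ be the projections. A {\em full strip of
length $2$} is a subgroup $\{t\,t^\varphi:t\in T_x\}$, where $x\neq y$ and
$\varphi:T_x\to T_y$ is an isomorphism. Strips are {\em disjoint} if the
corresponding pairs $\{x,y\}$ are disjoint. The following result is obtained by
applying~\cite[Lemma~4.4 and Theorem~6.2]{bps} to the innately transitive group
induced on $\Omega_1\times\cdots\times\Omega_s$.

\begin{theorem}[Baddeley, Praeger and Schneider]\label{strips}
Let $N=T_1\times\cdots\times T_k$ be a non-abelian minimal normal subgroup of
$G$, and let $\Omega_1,\ldots,\Omega_s$, with $s\geq2$, be an $N$-independent
family of $G$-sets. Let $K_i$ be the stabiliser in $N$ of a point of
$\Omega_i$. If $\sigma_x(K_1)=T_x$ for some $x$, then $s=2$, the group $K_1$ is
a direct product of $k/2$ disjoint full strips of length $2$, and
$\sigma_y(K_2)<T_y$ for all $y$.
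\end{theorem}

\begin{proposition}\label{local}
If $N$ is a minimal normal subgroup of $G$, then $\kappa(G,N)=w(N)\leq3$.
Moreover $w(N)=3$ is possible only if the composition factors of $N$ are
exceptional.
\end{proposition}
\begin{proof}
The restrictions on $w(N)$ follow from Theorem~\ref{smf}, so we need only prove
the equality.

Let $N$ be abelian. Suppose that $N$ is transitive on a $G$-set with at least
two points, and let $\omega$ be one of them. Then $N_\omega$ is a proper
subgroup of $N$ normalised by $G_\omega N=G$, and so is trivial. Hence the set
has $|N|$ points and $G_\omega$ is a complement to $N$. It follows that
$\kappa(G,N)\leq w(N)$. The action on the cosets of a complement, if there is
one, gives equality.

Now let $N=T_1\times\cdots\times T_k$ be non-abelian, and let
$B_1,\ldots,B_r\leq T_1$ be as in the definition of $r=w(N)$. Choose $g_x\in G$
with $T_1^{g_x}=T_x$, and put $D_i=\prod_xB_i^{g_x}$. The $D_i$ are independent
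in $N$, and none is normal in $N$. If $g\in G$ and $T_x^g=T_y$, then
$g_xgg_y^{-1}$ normalises $T_1$, so $B_i^{g_xg}$ is conjugate in $T_y$ to
$B_i^{g_y}$. Therefore $G$ acts on the $N$-conjugacy class of each $D_i$. These
$r$ classes form an $N$-independent family, and so $\kappa(G,N)\geq w(N)$.

Conversely, let $\Omega_1,\ldots,\Omega_s$ be $N$-independent. As $w(N)\geq1$,
we may assume that $s\geq2$. Fix $\omega=(\omega_1,\ldots,\omega_s)$, and put
$K_i=N_{\omega_i}$ and $U=\norm{G_\omega}{T_1}$. Then $U$ normalises each
$K_i$. Also $\norm G{T_1}=UN$, because $G=G_\omega N$. Thus the
$T_1$-class of any $U$-invariant subgroup of $T_1$ is invariant under
$\norm G{T_1}$. It now suffices to find $s$ independent, proper, $U$-invariant
subgroups of $T_1$; they are automatically non-trivial, since any two of them
have product $T_1$.

If the subgroups $\sigma_1(K_i)$ are all proper, they will do. Otherwise, after
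renumbering, Theorem~\ref{strips} shows that $s=2$ and that $K_1$ is a product
of disjoint strips, one of which is $X=\{t\,t^\varphi:t\in T_1\}$ with
$\varphi:T_1\to T_2$. It also shows that
$$
B_1=\sigma_1(K_2)\quad\mbox{and}\quad B_2=\sigma_2(K_2)^{\varphi^{-1}}
$$
are proper subgroups of $T_1$. The group $U$ permutes the strips, as they are
the minimal normal subgroups of $K_1$, and so it normalises $X$. Hence $U$
normalises $T_2$ and its action commutes with $\varphi$. So $B_1$ and $B_2$ are
$U$-invariant. Finally, projecting $N=K_1K_2$ to $T_1\times T_2$, we can write
each $t\in T_1$ as $(u\,u^\varphi)(v_1v_2)$ with $u\in T_1$ and
$v_x\in\sigma_x(K_2)$. Then $u^\varphi=v_2^{-1}$, so $u\in B_2$, and
$t=uv_1\in B_2B_1$. Thus $B_1$ and $B_2$ are independent.
\end{proof}

\section{Transitive normal subgroups in the socle}\label{secsoc}

Direct products already show that the bounds in parts~(i) and~(iii) of
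Theorem~\ref{main} cannot be lowered.

\begin{example}\label{prodex}
By row~3 of Table~\ref{tab}, the group $\Sp62$ is transitive on a product of
three sets, of sizes $120$, $28$ and $36$. So $G=M={\sf C}_2^a\times\Sp62^b$ is
faithful and transitive on a product of $a+3b$ non-trivial $G$-sets. Similarly,
$\alt6$ is transitive on the product of its two inequivalent sets of size $6$.
So $G=M=\alt6^c$ is a transitive subgroup of $\sy6\wr\sy{2c}$ fixing all $2c$
coordinates.
\end{example}

We now show that, inside the socle, homogeneity prevents the factors of
weight $3$ from being used in full. A normal subgroup of $G$ contained in the
socle is a direct product of minimal normal subgroups of $G$. Throughout this
section
$$
M=N_1\times\cdots\times N_c
$$
is such a product, $b$ of the $N_t$ are non-abelian, and
$(\Omega_i)_{i\in I}$ is an $M$-independent family of $G$-sets. Put
$$
L_t=\prod_{u\neq t}N_u\quad\mbox{and}\quad
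I_t=\{i\in I:L_t\mbox{ is intransitive on }\Omega_i\}.
$$
The family $(\Omega_i/L_t)_{i\in I_t}$ is $N_t$-independent, so $|I_t|\leq3$ by
Proposition~\ref{local}.

\begin{lemma}\label{unsat}
If $|I_t|\leq2$ for all $t$, then $|I|\leq c+b$.
\end{lemma}
\begin{proof}
Replace each $\Omega_i$ by a primitive quotient $G$-set with at least two
points. This keeps the family $M$-independent and does not enlarge any $I_t$.
Now each $N_t$ is either trivial on $\Omega_i$, or faithful and transitive on
it. Let $S_i$ be the set of $t$ for which the latter holds; it is non-empty.
Recall that two transitive permutation groups that centralise each other are
both regular, and each is the full centraliser of the other. Consequently
either all the $N_t$ with $t\in S_i$ are abelian, or none is. In the second
case $|S_i|\leq2$, and if $|S_i|=2$ then both groups are regular on $\Omega_i$.

The product of the abelian $N_t$ is transitive on the product of the sets
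$\Omega_i$ of the first kind. By Propositions~\ref{add}(b) and~\ref{local},
there are at most $c-b$ such sets. It remains to show that there are at most
$2b$ of the second kind.

Form a multigraph whose vertices are the $b$ indices $t$ with $N_t$
non-abelian. Each $i$ of the second kind with $|S_i|=2$ is an edge, joining the
two members of $S_i$. Let $C$ be the vertex set of a connected component, and
put $I(C)=\{i:S_i\subseteq C\}$ and $M_C=\prod_{t\in C}N_t$. The family indexed
by $I(C)$ is $M_C$-independent. We claim that $|I(C)|\leq2|C|$, which will
finish the proof.

If $C=\{t\}$, then $I(C)\subseteq I_t$ and the claim holds by hypothesis.
Suppose that $|C|\geq2$. Let $J\subseteq I(C)$ be the edge set of a spanning
tree, choose a root, and let $L$ be the product of the $N_u$ over the vertices
$u\in C$ other than the root. Matching each edge with its end farther from the
root, we see that $|L|=|\Omega_J|$. Suppose that $x\in L$ fixes a point of
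$\Omega_J$, and write $x_u$ for its component in $N_u$. If $j\in J$ joins $u$
to $v$ and $x_v=1$, then $x$ acts on $\Omega_j$ as $x_u$ does, so $x_u=1$ by
regularity. Working outwards from the root gives $x=1$. Thus $L$ is regular on
$\Omega_J$, and so $J$ is maximal among the subsets of $I(C)$ on whose product
$L$ is transitive. Since $M_C/L$ is a minimal normal subgroup of $G/L$,
Propositions~\ref{add}(a) and~\ref{local} give
$$
|I(C)|\leq(|C|-1)+3\leq2|C|,
$$
as claimed.
\end{proof}

Homogeneity is not inherited by the sets that arise in our induction, so we
work with a weaker condition that is.

\begin{proposition}\label{socle}
Let $\pi$ and $p$ be as in Lemma~$\ref{prime}$. If each $|\Omega_i|$ is a
$\pi$-number divisible by $p$, then $|I|\leq c+b$.
\end{proposition}
\begin{proof}
We use induction on $c$, keeping $\pi$ and $p$ fixed. The case $c=0$ is
trivial. By Lemma~\ref{unsat} we may assume that $I_t=\{1,2,3\}$ for some $t$.
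Put $N=N_t$ and $L=L_t$. By Proposition~\ref{local} the group $N$ is
non-abelian, say $N=T_1\times\cdots\times T_k$. Fix
$\omega=(\omega_i)\in\Omega_I$. Let $O_i$ be the $L$-orbit of $\omega_i$, let
$K_i$ be the setwise stabiliser of $O_i$ in $N$, and put $R=\bigcap_iK_i$.
Then $K_i=N$ for $i\notin I_t$, and
\begin{equation}\label{sizes}
|\Omega_i|=|N:K_i|\,|O_i|\quad\mbox{for all }i\in I.
\end{equation}

Apply Theorem~\ref{strips} to the three sets $\Omega_i/L$ with $i\in I_t$. It
shows that, for each $x$, the independent subgroups $\sigma_x(K_1)$,
$\sigma_x(K_2)$, $\sigma_x(K_3)$ of $T_x$ are proper. The group $G_\omega$
normalises each $K_i$. It is also transitive on $\{T_1,\ldots,T_k\}$, since
$G=G_\omega M$ and $M$ normalises each $T_x$. So $n_i=|T_x:\sigma_x(K_i)|$ does
not depend on $x$, and $n_i^k$ divides $|N:K_i|$. By~\eqref{sizes}, these
triples are $\pi$-triples. Lemma~\ref{prime} now shows that $p$ does not divide
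the order of
$$
\widehat R=\prod_{x=1}^k
\bigl(\sigma_x(K_1)\cap\sigma_x(K_2)\cap\sigma_x(K_3)\bigr).
$$
As $R\leq\widehat R$, the prime $p$ does not divide $|R|$. Nor does it divide
$$
|\widehat R:R|=\prod_{i=1}^3\frac{|N:K_i|}{n_i^k}.
$$
Thus $p$ divides $|N:K_i|$ only if $i\in I_t$ and $p$ divides $n_i$. By
Lemma~\ref{prime} again, the set $I'=\{i\in I:p\nmid|N:K_i|\}$ has at least
$|I|-2$ elements. For $i\in I'$, equation~\eqref{sizes} shows that $|O_i|$ is a
$\pi$-number divisible by $p$.

Let $H$ be the intersection of the setwise stabilisers in $G$ of the $O_i$,
$i\in I$. Since $N$ is transitive on $\prod_{i\in I}\Omega_i/L$, we have
$G=HN$. As $N$ centralises $L$, each $N_u$ with $u\neq t$ is therefore a
minimal normal subgroup of $H$. Next, $\prod_{i\in I}O_i$ is a block of
imprimitivity for $M$ in $\Omega_I$, so its stabiliser $H\cap M=R\times L$ is
transitive on it. The subgroup $R=H\cap N$ is normal in $H$. Hence its orbits
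on $O_i$ all have the same length, and this length is prime to $p$.

It follows that $(O_i/R)_{i\in I'}$ is an $L$-independent family of $H$-sets
whose sizes are $\pi$-numbers divisible by $p$. By induction
$|I'|\leq(c-1)+(b-1)$, and so $|I|\leq c+b$.
\end{proof}

\section{Homogeneous Cartesian decompositions with many orbits}\label{secex}

Outside the socle, a single chief factor can alter the sizes of arbitrarily
many of the sets $\Omega_i$. We shall start with $r$ chief factors, each a
power of $\Sp62$, acting on $3r$ sets of three different sizes. We then make
the sizes equal by adjoining seven further chief factors, however large $r$ may
be.

Fix $r\geq1$ and put $I=\{1,\ldots,r\}\times\{1,2,3\}$. Let $P=\alt{9r}$ and
$k=|P|$, and choose $3$-cycles $g_i\in P$, for $i\in I$, with pairwise disjoint
supports. Then
\begin{equation}\label{rainbow}
g_{i_1}^{\pm1}\cdots g_{i_n}^{\pm1}\neq1\quad
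\mbox{whenever $n\geq1$ and $i_1,\ldots,i_n$ are distinct}.
\end{equation}

A {\em configuration} consists of a semidirect product $M\rtimes Q$, where
$Q=P\times F$ for some group $F$, together with independent $Q$-invariant
subgroups $K_i$ of $M$, for $i\in I$, whose intersection is core-free in $M$.
The group $MQ$ then acts on the set of right cosets of $K_iQ$, which has size
$|M:K_i|$, and $M$ is faithful and transitive on the product of these sets.

A {\em marking of size $\beta$} of the configuration, where $\beta\geq1$,
consists of an $MQ$-set $\Gamma$ and subsets $B_i\subseteq\Gamma$, for
$i\in I$, such that
\begin{enumerate}
\item[(M1)] $M$ is transitive on $\Gamma$ and $F$ acts trivially on $\Gamma$;
\item[(M2)] each $B_i$ is $K_i$-invariant and has $\beta$ elements;
\item[(M3)] for each $i$, the $k$ translates $B_i\alpha$ with $\alpha\in P$
are pairwise disjoint.
\end{enumerate}
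Since $P$ normalises $K_i$, each translate $B_i\alpha$ is also
$K_i$-invariant.

\begin{lemma}\label{ext}
Suppose we are given a configuration as above with a marking of size $\beta$, a
subset $J\subseteq I$ which is not empty, a transitive $F$-set $Z$, and a
non-abelian simple group $T$. Then there is a configuration
$\widehat M\rtimes Q$, with subgroups $\widehat K_i$, such that
\begin{enumerate}
\item[(a)] $\widehat MQ=N\rtimes MQ$ and $\widehat M=NM$, where $N$ is a
minimal normal subgroup of $\widehat MQ$ isomorphic to a power of $T$;
\item[(b)] $|\widehat M:\widehat K_i|=|M:K_i|\,|T|^{k\beta|Z|}$ for $i\in J$,
and $|\widehat M:\widehat K_i|=|M:K_i|$ for $i\notin J$;
\item[(c)] every marking of the old configuration is a marking of the new one,
with $N$ acting trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=\Gamma\times P\times Z$. Let $MQ$ act on the first coordinate as given,
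on the second by right multiplication through the projection $MQ\to P$, and on
the third through the projection $MQ\to F$. By~(M1) this action is transitive.
For $i\in J$ define a set of edges on $Y$ by
$$
E_i=\bigl\{\{(\gamma,\alpha,z),(\gamma,g_i\alpha,z)\}\ :\
\alpha\in P,\ \gamma\in B_i\alpha,\ z\in Z\bigr\},
$$
and put $E_i=\emptyset$ for $i\notin J$. Each $E_i$ is invariant under $K_iQ$.

Every edge lies within a fibre $\{\gamma\}\times P\times\{z\}$. By~(M3), each
fibre contains at most one edge from each $E_i$. So, for $i\in J$, the set
$E_i$ is a matching with $k\beta|Z|$ edges. An edge common to two of the $E_i$,
or a cycle in their union, would lie in a single fibre and would give a
relation forbidden by~\eqref{rainbow}. Hence the $E_i$ are pairwise disjoint
and their union is a forest.

Let $N=T^Y$ be the group of functions $Y\to T$, on which $MQ$ acts by permuting
the coordinates. As $Y$ is transitive, $N$ is a minimal normal subgroup of
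$N\rtimes MQ$. Put
$$
D_i=\{\phi\in N:\phi(y)=\phi(y')\mbox{ for all }\{y,y'\}\in E_i\}.
$$
This subgroup is normalised by $K_iQ$, so $\widehat K_i=D_iK_i$ is a
$Q$-invariant subgroup of $\widehat M=NM$. A forest on $Y$ with $e$ edges has
$|Y|-e$ components, so the functions that are constant on its components form a
subgroup of index $|T|^e$ in $N$. Applying this to each $E_i$ and to their
union, we find that $|N:D_i|=|T|^{|E_i|}$ and that the $D_i$ are independent in
$N$. This gives~(b). Since
$\bigcap_i\widehat K_i=(\bigcap_iD_i)(\bigcap_iK_i)$, it also shows that the
$\widehat K_i$ are independent in $\widehat M$.

The core of $\bigcap_i\widehat K_i$ in $\widehat M$ is normal in
$\widehat MQ$. Its image in $M$ is trivial, so it lies in $\bigcap_iD_i$, a
proper subgroup of $N$. Hence the core is trivial. Finally~(c) holds because
the projection $\widehat MQ\to MQ$ maps $\widehat K_i$ onto $K_i$.
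\end{proof}

The changes of index provided by Lemma~\ref{ext} are very large. To make a
small correction we play two of them against each other, and for that we need
markings of coprime sizes. Put
$$
n_1=120,\qquad n_2=28,\qquad n_3=36.
$$

\begin{lemma}\label{coprime}
There is a configuration with $F=1$ that has two markings of coprime sizes,
such that $M$ has $MP$-chief length $r+1$ and $|M:K_{(t,\tau)}|=m_0n_\tau^k$
for all $(t,\tau)\in I$, where $m_0$ does not depend on $(t,\tau)$.
\end{lemma}
\begin{proof}
Let $S=\Sp62$, and let $A_1,A_2,A_3$ be independent subgroups of indices
$n_1,n_2,n_3$, as in row~3 of Table~\ref{tab}. Let $H$ be the group of all
functions $h:\{1,\ldots,r\}\times P\to S$, with $P$ acting by
$h^\alpha(t,\xi)=h(t,\xi\alpha^{-1})$. Then $H$ is a direct product of $r$
minimal normal subgroups of $H\rtimes P$. The subgroups
$$
H_{(t,\tau)}=\{h\in H:h(t,\xi)\in A_\tau\mbox{ for all }\xi\in P\}
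$$
have indices $n_\tau^k$, and they make $H\rtimes P$ a configuration.

For the first marking take $\Gamma=H$, with $H$ acting by right multiplication
and $P$ acting as above. Each $n_\tau$ is even, so we may choose a union
$C_\tau$ of exactly half of the left cosets $xA_\tau$ in $S$. Put
$$
B_{(t,\tau)}=\{h\in H:h(t,1)\in C_\tau,\mbox{ and }h(t,\xi)\notin C_\tau
\mbox{ for all }\xi\neq1\}.
$$
This set is $H_{(t,\tau)}$-invariant. Its translate by $\alpha$ consists of
those $h$ for which $\alpha$ is the only $\xi$ with $h(t,\xi)\in C_\tau$, so
the translates are disjoint. We have a marking of size $\beta=|S|^{rk}/2^k$.
Since $|S|=2^9\cdot3^4\cdot5\cdot7$, every prime divisor of $\beta$ is at
most~$7$.

Apply Lemma~\ref{ext} with this marking, with $J=I$ and $|Z|=1$, and with the
simple group $T_0={\sf SL}_3(27)$. Keeping the notation of its proof, we obtain
$Y=\Gamma\times P$, $M=T_0^Y\rtimes H$ and $K_i=D_iH_i$. The chief length and
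the indices are as required, with $m_0=|T_0|^{k\beta}$, and the marking of size
$\beta$ persists.

For the second marking, let $\Sigma$ be the set of pairs $\{v,-v\}$ of non-zero
vectors in $\mathbb F_{27}^3$. Then $T_0$ is transitive on $\Sigma$, and
$$
|\Sigma|=(27^3-1)/2=13\cdot757.
$$
Multiplication by a fixed scalar other than $0$ and $\pm1$ induces a
permutation $\theta$ of $\Sigma$ that has no fixed points and commutes with
$T_0$. Let $\Gamma'=\Sigma^Y$, with $MP$ in product action: for $u\in\Gamma'$,
$\phi\in T_0^Y$ and $g\in HP$,
$$
(u\phi)(y)=u(y)\phi(y)\quad\mbox{and}\quad(ug)(y)=u(yg^{-1}).
$$
Already $T_0^Y$ is transitive on $\Gamma'$. Orient the edges of $E_i$ and
divide them into the non-empty classes
$$
E_{i,\alpha}=\bigl\{\bigl((\gamma,\alpha),(\gamma,g_i\alpha)\bigr):
\gamma\in B_i\alpha\bigr\},\qquad\alpha\in P.
$$
Each class is $H_i$-invariant, and
$E_{i,\alpha}\alpha'=E_{i,\alpha\alpha'}$ for $\alpha'\in P$. Let $B_i'$ be
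the set of $u\in\Gamma'$ such that
$$
u(y')=\begin{cases}
u(y)\theta&\mbox{for all }(y,y')\in E_{i,1},\\
u(y)&\mbox{for all }(y,y')\in E_{i,\alpha}\mbox{ with }\alpha\neq1.
\end{cases}
$$
The set $B_i'$ is $H_i$-invariant. It is also $D_i$-invariant, because an
element of $D_i$ takes equal values at $y$ and $y'$, and $\theta$ commutes with
$T_0$. The translate $B_i'\alpha$ has the same description, with $E_{i,\alpha}$
as the class on which $\theta$ is used. As $\theta$ has no fixed points, the
translates are pairwise disjoint. Since $E_i$ is a matching with $k\beta$
edges, $|B_i'|=|\Sigma|^{|Y|-k\beta}$ for every $i$. So we have a marking whose
size is a power of $13\cdot757$, and this is coprime to $\beta$.
\end{proof}

\begin{theorem}\label{many}
For every $r\geq1$ there are a set $\Delta$ with $|\Delta|\geq2$ and a subgroup
$G$ of the base group of $\sym\Delta\wr\sy{3r}$ with a normal subgroup $M$ that
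is transitive on $\Delta^{3r}$ and has $G$-chief length $r+7$. Moreover the
chief length of $G$ itself is at most $r+10$.
\end{theorem}
\begin{proof}
Take the configuration of Lemma~\ref{coprime}, and let $\beta$ and $\beta'$ be
the coprime sizes of its markings. Choose integers $f,f'\geq5$ such that
$$
f'\beta'=f\beta+1.
$$
Replace $F=1$ by $F=\alt f\times\alt{f'}$, acting trivially on the group and on
both markings. This group $F$ has transitive sets $Z$ and $Z'$ of sizes $f$ and
$f'$. Consider the simple groups
$$
T_1={\sf PSU}_3(3),\qquad T_2={\sf PSU}_4(2),\qquad T_3=\alt8,
$$
of orders $6048$, $25920$ and $20160$. They satisfy
$$
n_\tau|T_\tau|=725760\quad\mbox{for }\tau=1,2,3.
$$
Put $J_\tau=\{1,\ldots,r\}\times\{\tau\}$. For each $\tau$ we apply
Lemma~\ref{ext} twice with $T=T_\tau$: once with the marking of size $\beta$,
the subset $I\setminus J_\tau$ and the set $Z$, and once with the marking of
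size $\beta'$, the subset $J_\tau$ and the set $Z'$. By Lemma~\ref{ext}(c),
both markings are available at every step.

Denote the configuration reached after these six steps by $M\rtimes Q$, with
subgroups $K_i$. Then $M$ has $MQ$-chief length $r+7$, and
\begin{align*}
|M:K_{(t,\tau)}|
&=m_0\,n_\tau^k\,|T_\tau|^{kf'\beta'}\prod_{\rho\neq\tau}|T_\rho|^{kf\beta}\\
&=m_0\cdot725760^k\cdot\bigl(|T_1|\,|T_2|\,|T_3|\bigr)^{kf\beta}.
\end{align*}
This number does not depend on $(t,\tau)$. We may therefore identify each of
the $3r$ coset spaces of the subgroups $K_iQ$ in $MQ$ with one set $\Delta$.
Let $G$ be the group induced by $MQ$ on $\Delta^{3r}$. It fixes every
coordinate. The group $M$ acts faithfully and transitively, so its image is a
transitive normal subgroup of $G$-chief length $r+7$. Finally $G/M$ is a
quotient of $Q$, which is a direct product of three simple groups.
\end{proof}

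The last assertion shows that the coefficient $3$ in Theorem~\ref{thA}(i)
remains optimal if one insists that $M=G$.

\section{The proof of Theorem~\ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Repeated use of Proposition~\ref{add}(b) gives
$$
\kappa(G,M)=\sum_{t=1}^c\kappa(G/M_{t-1},M_t/M_{t-1}),
$$
and~\eqref{formula} follows from Proposition~\ref{local}. For the other
assertions, let $\Omega_1,\ldots,\Omega_s$ be the $M$-independent family
attached to $\E$ in Section~\ref{sec2}.

(i) We have $s\leq\kappa(G,M)$. Both bounds now follow from~\eqref{formula} and
the restrictions on weights in Proposition~\ref{local}. Example~\ref{prodex}
shows that the bound $a+3b$ is attained.

(ii) Identify $\Omega$ with $\Delta^\ell$ so that $\E$ is given by the
coordinates. Then $\Omega_i$ is the product of the coordinates in the $i$th
orbit. Let $J\subseteq\{1,\ldots,s\}$ be maximal such that $M_1$ is transitive
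on $\Omega_J$. Suppose that $|J|\geq3$. Then $\Omega_J=\Delta^{\ell'}$ with
$\ell'\geq3$, and $G$ induces on this set a subgroup of
$\sym\Delta\wr\sy{\ell'}$ in which the image of $M_1$ is a transitive minimal
normal subgroup. By~\cite[Theorem~1.1]{bps}, such a group has at most two
orbits on the coordinates, whereas this one has $|J|$. Hence $|J|\leq2$, and
Proposition~\ref{add}(a) yields
$$
s\leq2+\kappa(G/M_1,M/M_1)\leq2+3(c-1)=3c-1.
$$

(iii) Let $\pi$ be the set of prime divisors of $|\Delta|$, and let $p\in\pi$
be given by Lemma~\ref{prime}. Each $|\Omega_i|$ is a positive power of
$|\Delta|$, and so is a $\pi$-number divisible by $p$. Proposition~\ref{socle}
gives $s\leq c+b$. The group $\alt6^c$ of Example~\ref{prodex} has $s=2c$.

(iv) Apply Theorem~\ref{many} with $r=c-7$.
\end{proof}

Theorem~\ref{thA} follows on taking $\E$ to be the coordinate decomposition of
$\Delta^\ell$ and noting that $a+2b\leq2c$.

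\end{document}
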